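\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Nonlinear Stability of the RVM in an Axisymmetric Domain]{A Sharp Nonlinear Stability Criterion for the Relativistic Vlasov-Maxwell System in an Axisymmetric Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

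\begin{document}

\begin{abstract}
We study a collisionless plasma in a smooth axisymmetric vessel with a perfectly conducting, specularly reflecting wall. An equilibrium that decreases with the particle energy is shown to be nonlinearly stable, in the energy norm and under axisymmetric perturbations, whenever a scalar operator $\cL^\sharp$ is positive. Stability persists under weak external sources that do little work, and under pitch-angle scattering. Subject to a nondegeneracy condition, the criterion is sharp for both kinds of disturbance, however weak. An example shows that it differs from the sharp criterion for spectral stability. We also prove a relaxation theorem for arbitrary bounded data of finite energy. It implies that no current-carrying equilibrium withstands all weak non-axisymmetric sources.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a confined plasma is whether it stays near its equilibrium for all time. For a hot plasma the appropriate model is the relativistic Vlasov-Maxwell system (RVM), and most rigorous answers concern its linearization.

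For axisymmetric equilibria that decrease with the particle energy, Lin and Strauss \cite{LS1,LS2} proved that spectral stability is equivalent to the nonnegativity of an operator $\cL^0$. Nguyen and Strauss \cite{NS} obtained this criterion in a solid torus, and Zhang \cite{Z} in a general axisymmetric domain. Hamiltonian treatments of the linear problem are given in \cite{L,HZ}. Much less is known about the nonlinear problem, which is stated as open in \cite{NS}. Guo \cite{G2} proved nonlinear stability under an energy-Casimir condition that omits the stabilizing nonlocal terms of $\cL^0$. Lin and Strauss \cite{LS3} treated a class of periodic equilibria in $1\frac12$ dimensions.

There is a structural obstacle. The operator $\cL^0$ involves averages over individual particle orbits, so it uses every first integral of the steady motion. The Casimirs of the nonlinear system know nothing about integrals other than the energy $e$ and the angular momentum $p$. It is therefore unclear which of the nonlocal terms give real protection.

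In this paper we answer this question for plasmas exposed to small disturbances. Let $\cL^\sharp\le\cL^0$ be obtained by averaging over the level sets of $(e,p)$ instead of over orbits. We prove that $\cL^\sharp>0$ implies nonlinear stability for all time. This holds for the undisturbed system, and also in the presence of weak external charges and currents that do little work. Under a nondegeneracy condition we prove the converse: if $\cL^\sharp\ngeq0$, arbitrarily weak sources of this kind move the plasma a fixed distance, and so does arbitrarily weak pitch-angle scattering (Theorem \ref{main}). This happens for some equilibria with $\cL^0>0$ (Theorem \ref{gap}). If the sources need not be axisymmetric, they can destroy the entire poloidal magnetic field (Corollary \ref{threeD}). We do not decide whether the \emph{undisturbed} system is Lyapunov stable when $\cL^0>0$ and $\cL^\sharp\ngeq0$.

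Averages over level sets of $(e,p)$ appear in the formal variational principle of Schindler, Pfirsch and Wobig \cite{SPW}. The stability proof builds on the rearrangement ideas of Gardner \cite{Gar}, Burton \cite{B} and Lemou, M\'ehats and Rapha\"el \cite{LMR}, and on the use of a family of Casimirs by Wolansky and Ghil \cite{WG}. Stability under persistent disturbances is a classical notion \cite{M}. Physicists have long expected that free energy causes instability once dissipation is present \cite{MP}, and that waves can release it \cite{KF}. The control results of \cite{GH} use kinetic sources, which do not preserve the Casimirs.

The main difficulty lies in the converse, since nothing is known about the orbits near a general equilibrium. We minimize a strictly convex Casimir, together with the energy, over all states that weak sources can reach. This follows the idea of Shnirelman's minimal flows \cite{Sh}. We then show that the minimizer is steady and isotropic. For the isotropy we switch on tiny potential bumps, one at a time and at random places, in the spirit of the Lorentz gas \cite{Gal}. They mix the plasma while heating it by a negligible amount.

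The RVM with an external charge $\varrho$ and an external current $J$ reads
\begin{gather}
\partial_tf^\pm+\hat v\cdot\nabla_xf^\pm\pm(E+\hat v\times B)\cdot\nabla_vf^\pm=0, \label{V}\\
\partial_tE-\nabla\times B=-j-J,\qquad \nabla\cdot E=\rho+\varrho, \label{M1}\\
\partial_tB+\nabla\times E=0,\qquad\nabla\cdot B=0. \label{M2}
\end{gather}
Here $x\in\Omega$, $v\in\mathbb R^3$, $\la v\ra=\sqrt{1+|v|^2}$, $\hat v=v/\la v\ra$, and $(\rho,j)=\int(1,\hat v)(f^+-f^-)\,dv$. On $\partial\Omega$ we impose
\begin{equation}\label{BC}
f^\pm(t,x,v)=f^\pm(t,x,v-2(v\cdot n)n),\qquad E\times n=0,\qquad B\cdot n=0 .
\end{equation}
The energy is
$$\cE=\sum_\pm\iint\la v\ra f^\pm\,dv\,dx+\frac12\int(|E|^2+|B|^2)\,dx .$$
For regular solutions, $\cE(t)-\cE(0)=-\int_0^t\!\int J\cdot E$ is the work done by the source.

Section 2 fixes the notation, and Section 3 states the results. Section 4 proves stability. Section 5 proves the relaxation theorem, and Section 6 deduces instability. Section 7 contains the example. The two appendices treat the particle trajectories and a regularized system.

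\section{Coordinates and Symmetry}

Let $\Omega\subset\mathbb R^3$ be a bounded axisymmetric domain with smooth connected boundary. We use cylindrical coordinates $(r,\varphi,z)$ and put $\tilde x=(r,z)$, $\tilde v=(v_r,v_z)$. We often omit the index $\pm$. Norms of $f=(f^+,f^-)$ include both species, and $\|\cdot\|_q$ is the $L^q$ norm.

A \emph{state} is a triple $u=(f,E,B)$ of finite energy with $0\le f\in L^\infty$, $\nabla\cdot B=0$ and $B\cdot n=0$. Its density $\int f\,dv$ lies in $L^{4/3}$, with a bound depending only on $\|f\|_\infty$ and $\cE(u)$. We set
$$\dist(u,u')=\|\la v\ra(f-f')\|_1+\|E-E'\|_2+\|B-B'\|_2 .$$
We write $u_n\wto u$ if the energies are bounded, $f_n\wto f$ in $L^1$, and the fields converge weakly in $L^2$.

A \emph{weak solution} is a weakly continuous curve of states, with $\|f\|_\infty$ and $\cE$ locally bounded in time, that satisfies the equations in the following sense. Equation \eqref{V} holds against specular $C^1$ test functions with compact support in $v$. Faraday's law holds against all smooth vector fields, which encodes $E\times n=0$. The other equations hold in distributions.

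Let $\cX$ be the space of functions $a(r,z)$ with $ae_\varphi\in H^1_0(\Omega)$, normed by
$$\|a\|_\cX^2=\|\nabla\times(ae_\varphi)\|_2^2=\int(|\nabla a|^2+a^2/r^2)\,dx .$$
It embeds in $L^6$, and compactly in $L^4$. Since $\partial\Omega$ is connected, an axisymmetric state has $B=\nabla\times(Ae_\varphi)+B_\varphi e_\varphi$ with a unique $A\in\cX$. Along a weak solution $A(t)$ is continuous in $L^4$, and $\partial_tA=-E_\varphi$. If $\Omega$ does not meet the axis, Faraday's law conserves the toroidal flux $\int B_\varphi r^{-1}dx$.

The axisymmetric Casimirs are
$$C^\pm_{\zeta,c}(u)=\iint\zeta\big(r(v_\varphi\pm A)\big)(f^\pm-c)_+\,dv\,dx,$$
where $c\ge0$ and $\zeta\ge0$ is bounded and continuous. We write $u\prec u'$ if $C^\pm_{\zeta,c}(u)\le C^\pm_{\zeta,c}(u')$ for all $\zeta$ and $c$, with equality for $c=0$, and the toroidal fluxes agree when they are defined.

\begin{lemma}\label{closed}
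Let $u_n\prec u_n'$, $\dist(u'_n,u')\to0$ and $\sup\cE(u_n)<\infty$. Then a subsequence of $u_n$ converges weakly to some $u\prec u'$.
\end{lemma}

\begin{proof}
The inequalities with $\zeta=1$ give uniform integrability of $f_n$, and the energy bound gives tightness. Along a subsequence $u_n\wto u$ and $A_n\to A$ almost everywhere. By convexity in $f$, each $C^\pm_{\zeta,c}$ is lower semicontinuous along this sequence, and it is continuous for $c=0$. Taking $\zeta=1$ and $c=\|f'\|_\infty$ shows that $f$ is bounded.
\end{proof}

Let $g^\pm(\tilde x,\tilde v,p)$ denote $f^\pm$ expressed in terms of $p=r(v_\varphi\pm A)$. Then $dx\,dv=2\pi\,d\tilde x\,d\tilde v\,dp$. Put $\{g,H\}=\nabla_{\tilde v}H\cdot\nabla_{\tilde x}g-\nabla_{\tilde x}H\cdot\nabla_{\tilde v}g$. We call a state \emph{isotropic} if $f$ equals its average $f^{\rm iso}$ over the rotations of $\tilde v$. For an isotropic solution the field $B_\varphi$ drops out, and \eqref{V} becomes
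\begin{equation}\label{canon}
\partial_tg+\{g,\Gamma\}\pm(E_r,E_z)\cdot\nabla_{\tilde v}g=0,\qquad \Gamma=\sqrt{1+|\tilde v|^2+(p/r\mp A)^2}.
\end{equation}
For weak solutions this follows by testing \eqref{V} with $\psi(t,\tilde x,\tilde v,r(v_\varphi\pm A_k))$, where $A_k\to A$ in $H^1_{loc}$ are mollifications. Since $g$ is even in $\tilde v$ and the last two terms of \eqref{canon} are odd, an isotropic solution has $\partial_tg=0$.

When no symmetry is assumed we speak of the \emph{general case}. There $\tilde x=x$ and $\tilde v=v$, so isotropic means $f=f(x,|v|)$. We write $d=2$ in the axisymmetric case and $d=3$ in the general case.

\section{Equilibrium, Disturbances and Main Result}

We consider a steady solution $u^0$, without sources, of the form
\begin{gather*}
f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\qquad e^\pm=\la v\ra\pm\phi^0,\qquad p^\pm=r(v_\varphi\pm A^0),\\
E^0=-\nabla\phi^0,\qquad B^0=\nabla\times(A^0e_\varphi)+I^0e_\varphi/r .
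\end{gather*}
The axisymmetric potentials $\phi^0$ and $A^0e_\varphi$ are in $C^2(\overline\Omega)$ and vanish on $\partial\Omega$. The constant $I^0$ is zero if $\Omega$ meets the axis. For some $e_0<\inf e^\pm$ we assume that $\mu^\pm\in C^1([e_0,\infty)\times\mathbb R)$, that $\mu^\pm\to0$ as $e\to\infty$, and that
\begin{equation}\label{mu}
m^\pm:=-\mu^\pm_e\ge0,\qquad|\mu_e^\pm|+|\mu_p^\pm|\le C(1+|e|)^{-\gamma},\qquad\gamma>5 .
\end{equation}
Compactly supported equilibria are allowed.

Let $\cH$ be the space of axisymmetric functions in $L^2(m\,dx\,dv)$, one copy for each species, with norm $\|\cdot\|_m$. Let $\cP^0$ be the orthogonal projection onto the functions that are invariant under the steady particle flow. We use two smaller projections.
\begin{itemize}
\item $\cP^\sharp$ projects onto the functions of $(e,p)$.
\item $\cP^\flat$ projects onto the $k\in\cH$ such that $mk$ is isotropic and $\{mk,e\}=0$ in distributions.
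\end{itemize}
In the second case, write $mk=G(\tilde x,e,p)$. Then $\{mk,e\}=\la v\ra^{-1}\tilde v\cdot\nabla_{\tilde x}G$, so $k$ is constant on the connected components of the level sets of $(e,p)$. Hence $\cP^\sharp\le\cP^\flat\le\cP^0$.

Put $\sigma=\partial\hat v_\varphi/\partial v_\varphi>0$. For $\star\in\{\sharp,\flat,0\}$ define $\cL^\star$ by the following quadratic form on $\cX$:
\begin{multline}\label{L}
\la\cL^\star a,a\ra=\|a\|_\cX^2+\sum_\pm\iint\sigma f^{0}a^2\\
-\min_{\phi\in H^1_0}\Big(\|\nabla\phi\|_2^2+\sum_\pm\|(1-\cP^\star)(\phi-\hat v_\varphi a)\|_m^2\Big),
\end{multline}
where $\phi$ is axisymmetric. Each $\cL^\star$ is a bounded perturbation of $-\Delta+r^{-2}$, so it is self-adjoint with compact resolvent. Clearly $\cL^\sharp\le\cL^\flat\le\cL^0$. An integration by parts gives
\begin{equation}\label{sigma}
\int\sigma f^0\,dv=\int(m\hat v_\varphi^2-r\hat v_\varphi\mu_p)\,dv .
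\end{equation}
Carrying out the minimization then shows that $\cL^0$ is the operator $\mathcal A^0_2-\mathcal B^0(\mathcal A^0_1)^{-1}(\mathcal B^0)^*$ of \cite{NS,Z}. When $\mu_e<0$ and $I^0=0$, the main theorem of \cite{Z} says that there is no axisymmetric growing mode if and only if $\cL^0\ge0$.

For the converse we need the following nondegeneracy condition, with eigenvalues counted by multiplicity:
\begin{equation}\tag{N}
\#\{\text{eigenvalues of }\cL^\flat\text{ that are}<0\}=\#\{\text{eigenvalues of }\cL^\sharp\text{ that are}\le0\}.
\end{equation}
If the level sets of $(e,p)$ on which $m>0$ are connected, then $\cL^\flat=\cL^\sharp$, and (N) says only that $\ker\cL^\sharp=\{0\}$. In general (N) persists under small bounded perturbations of the two operators. Under (N), either $\cL^\sharp>0$ or $\cL^\sharp\ngeq0$.

Fix any $\beta\in[1,4/3)$. A weak solution on a time interval of length at least $1$ is \emph{$\delta$-disturbed} if
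\begin{equation}\label{dist}
\sup_t\|(\varrho,J)\|_{L^\beta((t,t+1)\times\Omega)}\le\delta,\qquad\sup_t\cE(u(t))\le\cE(u(0))+\delta .
\end{equation}
The supremum on the left is called the \emph{size} of the source. The second condition bounds its work, and so excludes slow heating. We call a solution \emph{undisturbed} if \eqref{dist} holds with $\delta=0$.

In the axisymmetric case we also consider pitch-angle scattering. This means that the right side of \eqref{V} is replaced by $\nu(f^{\rm iso}-f)$, a term that conserves $\la v\ra$ and $p$. Unless $\nu$ is mentioned, it is zero. An axisymmetric weak solution is \emph{admissible} if $u(t)\prec u(0)$ for all $t$ and, when $\nu>0$, also $\int\|f-f^{\rm iso}\|_2^2\,dt<\infty$. For every $\nu\ge0$, each axisymmetric state with $\nabla\cdot E=\rho$ is the initial value of a global admissible undisturbed solution (Proposition \ref{exist}).

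\begin{theorem}\label{main}
Let $u^0$ be an equilibrium as above.

(i) Suppose that $\cL^\sharp>0$. For every $\varepsilon>0$ there is $\delta>0$ such that, for all $\nu\ge0$, every admissible $\delta$-disturbed solution with $\dist(u(0),u^0)\le\delta$ satisfies $\dist(u(t),u^0)\le\varepsilon$ for all $t$. In particular $u^0$ is Lyapunov stable for the undisturbed RVM under axisymmetric perturbations.

Now suppose that (N) holds and $\cL^\sharp\ngeq0$. Then there is $\varepsilon_0>0$ with the following two properties.

(ii) For every $\delta>0$ there is an admissible $\delta$-disturbed solution, with $\nu=0$, such that $\dist(u(0),u^0)\le\delta$ and $\|A(T)-A^0\|_4>\varepsilon_0$ for some $T$.

(iii) There are axisymmetric states $u_s$ with $\nabla\cdot E=\rho$ and $\dist(u_s,u^0)\to0$ as $s\to0$ such that, for every $\nu>0$, every global admissible undisturbed solution starting at $u_s$ has $\sup_t\|A(t)-A^0\|_4>\varepsilon_0$.
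\end{theorem}

The radius $\varepsilon_0$ depends on neither $\delta$ nor $\nu$. Part (ii) rests on the next theorem, which needs no smallness and no monotonicity.

\begin{theorem}\label{relax}
Let $u_0$ be a state with $\nabla\cdot E_0=\rho_0$, in the axisymmetric or in the general case. There are an isotropic steady weak solution $u_\infty$ without sources, and $\delta_n$-disturbed solutions $u_n$ on $[0,T_n]$, such that
$$\delta_n\to0,\qquad\dist(u_n(0),u_0)\to0,\qquad u_n(T_n)\wto u_\infty,\qquad\cE(u_\infty)\le\cE(u_0).$$
The fields of $u_n$ lie in $C([0,T_n];C^1(\overline\Omega))$. In the axisymmetric case the $u_n$ are admissible and $u_\infty\prec u_0$.
\end{theorem}

\begin{corollary}\label{threeD}
Suppose that $f^0$ is not a function of $(x,|v|)$, as is the case if $j^0\ne0$. Then there is $\varepsilon_0>0$ such that, for every $\delta>0$, some $\delta$-disturbed solution, in general not axisymmetric, starts within $\delta$ of $u^0$ and reaches distance $\varepsilon_0$. Moreover, the final magnetic fields of these solutions can be made to converge weakly to the vacuum field $I^0e_\varphi/r$.
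\end{corollary}

No separate bound is imposed here on the torque of the source. Our last result shows that the two criteria differ.

\begin{theorem}\label{gap}
Let $\Omega$ be convex, coincide with the unit ball in the region $\{r>1/2\}$, and not be symmetric under $z\mapsto-z$. Then there is an equilibrium with $E^0=B^0=0$ and $\mu_e^\pm<0$ that satisfies (N) and has $\cL^0>0$ and $\cL^\sharp\ngeq0$.
\end{theorem}

\section{Nonlinear Stability}

For $k=(k^+,k^-)\in\cH$ let $\phi_k\in H^1_0$ solve $-\Delta\phi_k=\int(m^+k^+-m^-k^-)\,dv$. Define
$$\cQ(a,k)=\|a\|_\cX^2+\|\nabla\phi_k\|_2^2+\sum_\pm\iint\big(\sigma f^0a^2+mk^2\mp2mk\hat v_\varphi a\big).$$
Its gradient in $k$ is $2G$, where
\begin{equation}\label{G}
G^\pm=k^\pm\pm(\phi_k-\hat v_\varphi a).
\end{equation}

\begin{lemma}\label{minQ}
We have $\la\cL^\star a,a\ra=\min\{\cQ(a,k):\cP^\star k=0\}$, and the minimizer depends linearly on $a$.
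\end{lemma}

\begin{proof}
Let $\phi$ be the minimizer in \eqref{L} and put $k^\pm=\mp(1-\cP^\star)(\phi-\hat v_\varphi a)$. The Euler-Lagrange equation for $\phi$ says that $\phi=\phi_k$. Hence $G$ lies in the range of $\cP^\star$. Since $\cQ$ is convex in $k$, this $k$ is the constrained minimizer. Substituting it into $\cQ$ gives \eqref{L}.
\end{proof}

Let $\cK$ be the set of axisymmetric states $u\prec u^0$ with $\nabla\cdot E=\rho$. For $u\in\cK$ put
$$a=A-A^0,\qquad g^\pm(x,v)=f^\pm(x,v\mp ae_\varphi),\qquad h=g-f^0,\qquad\mathcal D^\pm=\iint e^\pm h^\pm .$$
In the variables $(\tilde x,\tilde v,p^\pm)$ this is the function $g$ of Section 2. Gauss's law gives $\int E^0\cdot(E-E^0)=\sum\pm\iint\phi^0h$. Amp\`ere's law for $B^0$ and the equality of the fluxes give $\int B^0\cdot(B-B^0)=\sum\pm\iint a\hat v_\varphi f^0$. Therefore
\begin{multline}\label{energy}
\cE(u)-\cE(u^0)=\sum_\pm\Big(\mathcal D\mp\iint a\hat v_\varphi h+\iint Rg\Big)\\
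+\frac12\|E-E^0\|_2^2+\frac12\|B-B^0\|_2^2,
\end{multline}
where $R^\pm=\la v\mp ae_\varphi\ra-\la v\ra\pm a\hat v_\varphi\ge0$ by convexity.

The next lemma uses all the Casimirs at once.

\begin{lemma}\label{rearr}
Let $u\in\cK$, and let $w(x,v)$ satisfy $|w|\le W(x)$ with $W\in L^4$. Let $\xi\in C^1_c(\mathbb R^2)$ with $|\xi_e|\le1$. Then for each species
\begin{multline}\label{key}
\mathcal D+\iint wh\\
\ge-\iint\int_{e_0}^\infty\Big(\sgn(s-e)\big(w-\xi(s,p)\big)-|s-e|\Big)_+m(s,p)\,ds\,dv\,dx .
\end{multline}
In particular $\mathcal D\ge0$ and
\begin{equation}\label{crude}
\Big|\iint wh\Big|\le\mathcal D+C\int(W^2+W^4)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For almost every $p$ and all $c\ge0$ we have $\int(g-c)_+\,d\tilde x\,d\tilde v\le\int(f^0-c)_+\,d\tilde x\,d\tilde v$, with equality at $c=0$. In particular $g\le\mu(e_0,p)$. Let $\chi_g(x,v,s)$ be the indicator function of $\{\mu(s,p)<g(x,v)\}$, and define $\chi_0$ in the same way from $f^0$. Then
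$$\int_{e_0}^{s}\chi_g\,m\,ds'=(g-\mu(s,p))_+,$$
and $\chi_0=1_{\{s>e\}}$ wherever $m(s,p)>0$. Hence the function
$$s\mapsto\int_{e_0}^s\int(\chi_g-\chi_0)\,m\,d\tilde x\,d\tilde v\,ds'$$
is nonpositive and vanishes at $e_0$ and at $\infty$. An integration by parts in $s$ shows that $\iiint\lambda(\chi_g-\chi_0)m\ge0$ for every bounded $\lambda(s,p)$ that is nondecreasing in $s$.

By truncation the same holds for $\lambda=s+\xi(s,p)$. Indeed $\int s\chi_gm\,ds\le eg+C(1+|e|)^{2-\gamma}$, and this is integrable because $\gamma>5$. It follows that
$$\iint(e+w)h\ge\iiint(e-s+w-\xi)(\chi_g-\chi_0)\,m .$$
Now $\chi_g-\chi_0\in\{0,-1\}$ for $s>e$, and $\chi_g-\chi_0\in\{0,1\}$ for $s<e$. This gives \eqref{key}.

For \eqref{crude}, take $\xi=0$ and $\pm w$, and use \eqref{mu} together with
$$\int(W-|s-e|)_+\,dv\le CW^2(1+|s|+W)^2. \qedhere$$
\end{proof}

\begin{lemma}\label{blow}
There is a constant $C$ such that every $u\in\cK$ with $\cE(u)\le\cE(u^0)$ and $\alpha:=\|a\|_4\le1$ satisfies
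\begin{equation}\label{apriori}
\mathcal D^\pm\le C\alpha^2,\quad\|E-E^0\|_2+\|B-B^0\|_2\le C\alpha,\quad\Big|\iint wh\Big|\le C\alpha\|W\|_4
\end{equation}
whenever $|w|\le W(x)$. In particular $\alpha>0$ unless $u=u^0$.

Let $u_n\ne u^0$ be such states with $\alpha_n\to0$. Along a subsequence, $a_n/\alpha_n\wto a$ in $\cX$ with $\|a\|_4=1$, and $\alpha_n^{-1}\iint wh_n\to\iint mkw$ for every bounded measurable $w$. Here $k\in\cH$, $\cP^\sharp k=0$, and $\cQ(a,k)\le0$.
\end{lemma}

\begin{proof}
By \eqref{crude} with $w=2a\hat v_\varphi$ we have $|\iint a\hat v_\varphi h|\le\frac12\mathcal D+C\alpha^2$. Then \eqref{energy} gives the first two bounds. The third follows from \eqref{crude} applied to $tw/\|W\|_4$, with $t\downarrow\alpha$.

For the sequence we may assume that $a_n/\alpha_n\to a$ weakly in $\cX$, in $L^4$ and almost everywhere. We may also assume that $\mathcal D_n^\pm/\alpha_n^2\to D^\pm$ and, by \eqref{apriori}, that $g_n\to f^0$ in $L^1$ and almost everywhere.

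Let $w$ be bounded and $\xi\in C^1_c$. Apply \eqref{key} to $\alpha_nw$ and $\alpha_n\xi$, and substitute $s=e+\alpha_ns'$. By dominated convergence,
\begin{equation}\label{limkey}
D+\liminf_n\alpha_n^{-1}\iint wh_n\ge-\frac12\|w-\xi(e,p)\|_m^2 .
\end{equation}
Take $\xi=0$ and optimize over multiples of $w$. This gives
$$\limsup_n\Big|\alpha_n^{-1}\iint wh_n\Big|\le\sqrt{2D}\,\|w\|_m .$$
By a diagonal argument the limit exists and is represented by some $k\in\cH$ with $\|k\|_m^2\le2D$. Next take $w=\xi(e,p)$ in \eqref{limkey}, and arbitrary multiples of it. We find that $k$ is orthogonal to $\xi(e,p)$, so $\cP^\sharp k=0$.

Finally divide \eqref{energy} by $\alpha_n^2$. Approximating $a$ in $L^4$ by bounded functions and using \eqref{apriori}, we obtain $\alpha_n^{-2}\iint a_n\hat v_\varphi h_n\to\iint mk\hat v_\varphi a$. Fatou's lemma gives $\liminf\alpha_n^{-2}\iint R_ng_n\ge\frac12\iint\sigma f^0a^2$. Any weak limit of $(E_n-E^0)/\alpha_n$ has divergence $-\Delta\phi_k$, so its norm is at least $\|\nabla\phi_k\|_2$. Together these facts give $\cQ(a,k)\le0$.
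\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemmas \ref{minQ} and \ref{blow} there is $\varepsilon_1>0$ such that
\begin{equation}\label{locmin}
u\in\cK,\quad\cE(u)\le\cE(u^0),\quad\|A-A^0\|_4\le\varepsilon_1\quad\Longrightarrow\quad u=u^0 .
\end{equation}
Let $u_n$ be admissible $\delta_n$-disturbed solutions, with arbitrary $\nu_n\ge0$, such that $\delta_n\to0$ and $\dist(u_n(0),u^0)\to0$. Let $t_n$ be arbitrary times. We must show that $\dist(u_n(t_n),u^0)\to0$.

Since $\partial_t\varrho_n+\nabla\cdot J_n=0$, condition \eqref{dist} implies $\varrho_n(t_n)\to0$ in distributions. By Lemma \ref{closed}, the sequence $u_n(t_n)$ is weakly precompact, and its limit points lie in $\cK$ and have energy at most $\cE(u^0)$.

Suppose that $\|A_n(t)-A^0\|_4$ reached the value $\varepsilon_1$ for infinitely many $n$. Taking these times as $t_n$ would contradict \eqref{locmin}. So this norm stays below $\varepsilon_1$ for large $n$, and \eqref{locmin} gives $u_n(t_n)\wto u^0$ for any choice of $t_n$.

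Since $\limsup\cE(u_n(t_n))\le\cE(u^0)$, the fields converge strongly and the kinetic energies converge. Let $M=\|f^0\|_\infty$, and write $f_n$ for $f_n(t_n)$. The Casimir inequalities give $\|(f_n-M)_+\|_1\to0$. Integrating them over $0<c<M$ gives $\limsup\|\min(f_n,M)\|_2\le\|f^0\|_2$. Hence $\min(f_n,M)\to f^0$ in $L^2$, and $f_n\to f^0$ in measure. Scheff\'e's lemma now yields $\|\la v\ra(f_n-f^0)\|_1\to0$.
\end{proof}

\section{Relaxation}

In this section we prove Theorem \ref{relax}. In the axisymmetric case all objects are taken axisymmetric.

We write $F=(E,B)$ and use the notation of Appendix B. Thus $S=e^{\kappa\Delta}$ is a smoothing operator, $\cV$ is a Hilbert space of smooth fields, and $\cE_\kappa\ge\cE$ is the regularized energy. A state is \emph{regular} if $F\in\cV$ and $\nabla\cdot E=S\rho$.

Fix $\delta\in(0,1)$ and let $M=\|f_0\|_\infty$. By Lemma \ref{transport}(iii) we can choose $\kappa\le\delta$ so that
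\begin{equation}\label{kappa}
\|(S-1)(\rho,j)\|_{L^\beta((t,t+1)\times\Omega)}\le\delta/4
\end{equation}
for every weak solution of \eqref{V} with $f\le M$ and $\cE\le\cE(u_0)+1$. The state $u_\kappa=(f_0,SF_0)$ is regular, and $\cE_\kappa(u_\kappa)\le\cE(u_0)$. Decreasing $\kappa$, we may assume that $\dist(u_\kappa,u_0)\le\delta$ and $\cE(u_\kappa)\ge\cE(u_0)-\delta$.

Any field $F\in C([0,T];C^1(\overline\Omega))$ that is Lipschitz in time and obeys \eqref{M2} and \eqref{BC} produces a solution. We transport $f$ along the trajectories of $F$ and read off $(\varrho,J)$ from \eqref{M1}. We call such a solution a \emph{link} if
\begin{itemize}
\item $T\ge1$ and its two end states are regular,
\item its source has size at most $\delta/2$,
\item $\cE\le\cE(u_0)+\delta$ throughout.
\end{itemize}
A finite chain of links starting at $u_\kappa$ is a $2\delta$-disturbed solution, and in the axisymmetric case it is admissible. Let $\mathcal R$ be the set of pairs $(u,\cE_\kappa(u))$, where $u$ is the end of such a chain. Let $\overline{\mathcal R}$ be its closure, with weak convergence in the first entry.

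Choose $\lambda>0$ with $\lambda\|f_0\|_2^2\le\delta/4$. By compactness and lower semicontinuity,
\begin{equation}\label{functional}
\Lambda+\lambda\|f\|_2^2
\end{equation}
attains its minimum over $(u,\Lambda)\in\overline{\mathcal R}$. Let $(u_*,\Lambda_*)$ be any minimizer, and let $(u_n,\cE_\kappa(u_n))\in\mathcal R$ converge to it. The solution of \eqref{reg} with $\eta=0$ and $J_0=0$ that starts at $u_\kappa$ is a link. Comparing with it, we obtain
\begin{equation}\label{Lam}
\cE(u_*)\le\Lambda_*\le\cE(u_0)+\delta/4 .
\end{equation}
Let $\Phi_t$ be the particle flow of the static field $F_*$. Let $V_t$ be the unitary group $V_tf=f\circ\Phi_{-t}$, and put $f_*(t)=V_tf_*$.

\begin{lemma}\label{static}
We have $E_*=-\nabla\phi_*$ with $\phi_*=0$ on $\partial\Omega$. For all $t\ge0$,
\begin{equation}\label{staticeq}
\nabla\cdot E_*=S\rho_*(t),\qquad\nabla\times B_*=Sj_*(t).
\end{equation}
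For $t\ge1$ the pair $((f_*(t),F_*),\Lambda_*)$ is again a minimizer. There are arbitrarily large times $t$ at which $\|f_*(t)-f_*\|_2$ is as small as we please.
\end{lemma}

\begin{proof}
Fix $T\ge1$ and solve \eqref{reg} on $[0,T]$ from $u_n$, with $J_0=0$ and a small $\eta>0$. The end state is regular because $\int_0^T(E-\bar E)\,dt=0$. The source is $(S-1)(\rho,j)+O(\eta)$, and $\cE_\kappa(t)\le\cE_\kappa(u_n)+O(\eta)$. So for small $\eta$ and large $n$ this is a link. By \eqref{regenergy} its final regularized energy is
$$\cE_\kappa(u_n)-\eta\int_0^T\|E_n-\bar E_n\|_\cV^2\,dt .$$

Along a subsequence the fields converge in $C([0,T];C^1)$. By Lemma \ref{transport}(ii), $f_n(T)$ converges weakly to a rearrangement of $f_*$, which has the same $L^2$ norm. Minimality therefore forces the last integral to tend to zero. Thus the limit has $E(t)=E_*$ and $B(t)=B_*-t\nabla\times E_*$.

The energy bound does not depend on $T$, so $\nabla\times E_*=0$. As $\partial\Omega$ is connected, $E_*=-\nabla\phi_*$ with $\phi_*\in H^1_0$. Passing to the limit in \eqref{reg} gives \eqref{staticeq}, and shows that $((f_*(T),F_*),\Lambda_*)$ is a minimizer.

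By minimality, no weak limit of $f_*(t)$ as $t\to\infty$ has a smaller norm than $f_*$. So the orbit is precompact in $L^2$. Since $\|V_{t'-t}f_*-f_*\|_2=\|V_{t'}f_*-V_tf_*\|_2$, the last claim follows.
\end{proof}

In particular $\rho_*$ and $j_*$ do not depend on $t$, because $S$ is injective.

We now introduce the pulses. Let $Y$ be a closed ball inside the $d$-dimensional region over which $\tilde x$ ranges, with $r>0$ on $Y$ if $d=2$. Let $\Theta\in C_c^\infty(\mathbb R^d)$ be radial, supported in the closed unit ball, with negative radial derivative for $0<|y|<1$. Let $\chi\in C_c^\infty(0,1)$ satisfy $0\le\chi\le1$ and equal $1$ on $[1/4,3/4]$. For $\ell\to0$ put
$$\tau=\ell^{2/3},\qquad P=\tau\ell^{d-1},\qquad\phi_y(t,x)=\chi(t/\tau)\,\Theta\big((\tilde x-y)/\ell\big),$$
where $y$ is uniformly distributed in $Y$. We fix $\Theta$ so small that $\frac12\|\nabla\phi_y\|_2^2\le\delta/4$. The source that creates the pulse is negligible, since $\beta<4/3$:
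\begin{equation}\label{pulsesize}
\|(\Delta\phi_y,\partial_t\nabla\phi_y)\|_{L^\beta((0,\tau)\times\Omega)}\le C\ell^{-2}(\tau\ell^d)^{1/\beta}\to0 .
\end{equation}

Let $\Phi^y$ be the flow map over $[0,\tau]$ when $-\nabla\phi_y$ is added to $E_*$. Put $\Sigma_y=\Phi_{-\tau}\circ\Phi^y$ and $U_yf=f\circ\Sigma_y^{-1}$. Let $N_y$ be the set of $(x,v)$ whose unperturbed trajectory enters $\{|\tilde x-y|\le\ell\}$ during $[0,\tau]$. The map $\Sigma_y$ preserves measure and is the identity off $N_y$, so it maps $N_y$ onto itself. Each $(x,v)$ belongs to $N_y$ with probability at most $CP$. Consequently
\begin{equation}\label{Ubounds}
\EE\|(U_y-1)f\|_2^2\le CP\|f\|_2^2,\qquad\|\EE U_y-1\|_{L^2\to L^2}\le CP .
\end{equation}
The second bound follows from $|\la(U_y-1)f,f'\ra|\le2\|1_{N_y}f\|_2\|1_{N_y}f'\|_2$.

\begin{lemma}\label{scatter}
If $f\in L^2$ is not isotropic on $\{\tilde x\in Y\}$, then
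$$\liminf_{\ell\to0}P^{-1}\,\EE\|(U_y-1)f\|_2^2>0 .$$
\end{lemma}

\begin{proof}
Consider a particle in $\mathbb R^d$ with incoming momentum $\tilde v\ne0$, moving in the static potential $\pm\Theta$. If $d=2$, hold $v_\varphi$ fixed. Let $b\perp\tilde v$ be the offset of the center of the potential from the incoming line. For $|b|=1$ the path is straight.

By continuous dependence there is $b_0<1$, depending only on $|\tilde v|$ and $\la v\ra$, with the following property. For $b_0<|b|<1$ the particle leaves the unit ball after feeling the force only near the point of tangency. There the component of the force along $b$ has a fixed sign. So the outgoing momentum $v_b$ is obtained by turning $\tilde v$, in the plane of $\tilde v$ and $b$, through an angle $\vartheta\ne0$. This angle depends only on $|\tilde v|$, $\la v\ra$ and $|b|$, and it tends to $0$ as $|b|\to1$. Put
$$\mathfrak d(f)=\frac1{3|Y|}\iint_{\tilde x\in Y}\frac{|\tilde v|}{\la v\ra}\int_{b_0<|b|<1}|f(x,v_b)-f(x,v)|^2\,db\,dv\,dx .$$
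This is a bounded quadratic form on $L^2$.

Fix $(x,v)$ with $\tilde x$ in the interior of $Y$ and $\tilde v\ne0$, and let $\tilde X(t)$ be its unperturbed path. Consider the centers $y=\tilde X(t)+\ell b$ with $\tau/3<t<2\tau/3$ and $b_0<|b|<1$. For small $\ell$ the map $(t,b)\mapsto y$ is injective, with Jacobian $(1+o(1))\ell^{d-1}|\tilde v|/\la v\ra$. Rescale space and time by $\ell$ around the encounter. The motion converges to the scattering just described. Afterwards the momentum changes only by $O(\tau)$, so the particle does not come back. Thus $\Sigma_y(x,v)\to(x,v_b)$.

By Fatou's lemma the lower limit in the statement is at least $\mathfrak d(f)$ when $f\in C_c$. By \eqref{Ubounds} and density this holds for all $f\in L^2$.

Finally expand $f$ in harmonics $f_l$ on each sphere $|\tilde v|={\rm const}$. Integrating $|f(x,v_b)-f(x,v)|^2$ over this sphere and over the directions of $b$ gives a positive multiple of $\sum_l(1-P_l(\cos\vartheta))\|f_l\|^2$. Here $P_l$ is the Chebyshev polynomial for $d=2$ and the Legendre polynomial for $d=3$. For each $l\ge1$ the coefficient is positive when $\vartheta\neq0$ is small. Hence $\mathfrak d(f)=0$ only if $f$ is isotropic on $\{\tilde x\in Y\}$.
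\end{proof}

\begin{lemma}\label{iso}
Every minimizer of \eqref{functional} is isotropic.
\end{lemma}

\begin{proof}
Suppose that $f_*$ is not isotropic on $\{\tilde x\in Y\}$ for some ball $Y$. Let $s>0$ be small and $N=\lfloor s/P\rfloor$. By Lemma \ref{static} there are times $t_1,\dots,t_N$, at least $2$ apart, with $\|f_*(t_k)-f_*\|_2\le\ell$. Put $T=t_N+2$. Add to the static field $F_*$ the pulses $\phi_{y_k}(t-t_k,x)$, with independent centers $y_k$. Let $\theta(t)$ be the transport of $f_*$ by this field, and $\theta_k=\theta(t_k)$.

Below, constants do not depend on $s$, $\ell$ or $n$, and $o(1)$ refers to $\ell\to0$ with $s$ fixed.

\emph{Step 1. Few particles are affected.} Both flows are isometries of $L^1$, so
$$X:=\sup_t\|\theta(t)-f_*(t)\|_1\le2\sum_k\|1_{N_{y_k}}f_*(t_k)\|_1 .$$
Hence $\EE X\le CNP\le Cs$.

\emph{Step 2. The heating is negligible.} Along a trajectory, $\la v\ra\pm\phi_*\pm\phi_y$ changes at the rate $\pm\partial_t\phi_y$, and $|\partial_t\phi_y|\le C/\tau$. So $\la v\ra\pm\phi_*$ changes by at most $C$ during a pulse, and only for particles in $N_y$. As $y_k$ is independent of $\theta_k$, it follows that $\EE\|\la v\ra\theta_k\|_1\le C$.

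Let $Z$ be the sum over all pulses and both species of $\int\iint|\partial_t\phi_{y_k}|\,\theta\,dv\,dx\,dt$, and let $R\ge1$. Particles with $\la v\ra\le R$ at time $t_k$ contribute at most $C\ell^dR^3$ to the $k$-th term, since $\theta\le M$. The other particles contribute at most $C\iint_{N_{y_k}\cap\{\la v\ra>R\}}\theta_k$, whose expectation is at most $CP/R$. Therefore
$$\EE Z\le Cs\,(R^3\ell/\tau+1/R),$$
and so $\EE Z=o(1)$.

\emph{Step 3. The mean loses $L^2$ norm.} Put $R_k=V_{-t_k}(\EE U_y-1)V_{t_k}$. By independence,
$$\EE\theta(T)=V_T(1+R_N)\cdots(1+R_1)f_*,\qquad\|R_k\|\le CP .$$
Since $U_y$ is unitary, $2\la R_kf_*,f_*\ra=-\EE\|(U_y-1)f_*(t_k)\|_2^2$. By Lemma \ref{scatter} and \eqref{Ubounds}, this is at most $-2cP$ for small $\ell$, where $c>0$. Expanding the product, we get
\begin{equation}\label{loss}
\|\EE\theta(T)\|_2^2\le\|f_*\|_2^2-cs+Cs^2 .
\end{equation}

\emph{Step 4. The fluctuations are weakly small.} Let $\psi\in C_c(\Omega\times\mathbb R^3)$. We have the martingale decomposition
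$$\la\theta(T)-\EE\theta(T),\psi\ra=\sum_k\la(U_{y_k}-\EE U_y)\theta_k,\psi_k\ra ,$$
where the deterministic function $\psi_k$ is obtained from $\psi$ by the adjoint of the averaged evolution after the $k$-th pulse. As in Step 2, $\|\psi_k\|_\infty+\|\la v\ra\psi_k\|_1\le C_\psi$. So $\int|\psi_k|\,dv$ is bounded in $L^{4/3}$. Since $N_y\subset\{|\tilde x-y|\le\tau+\ell\}$, we get $\sup_{y,k}\|1_{N_y}\psi_k\|_1=o(1)$. Moreover $|\la(U_y-1)\theta_k,\psi_k\ra|\le M\|1_{N_y}\psi_k\|_1$. The variance of the sum is therefore at most
$$M^2\sum_k\EE\|1_{N_y}\psi_k\|_1^2\le C_\psi NP\cdot o(1)=o(1).$$

By the Markov and Chebyshev inequalities we can now fix, for each small $\ell$, centers $y_k$ such that
\begin{equation}\label{choice}
X\le Cs,\qquad Z=o(1),\qquad\theta(T)-\EE\theta(T)\wto0\ \text{ in }L^2 .
\end{equation}
Let $K$ denote the kinetic energy. It is bounded along $\theta$, so $\int\phi_{y_k}\rho\,dx=o(1)$ by the $L^{4/3}$ bound on $\rho$. By Step 2, uniformly in $t$,
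\begin{equation}\label{kin}
K(t)-K(0)=-\int\phi_*\big(\rho(t)-\rho(0)\big)\,dx+o(1)=O(s)+o(1).
\end{equation}

\emph{Step 5. Construction of a link.} Let $G_n(t)$ be the free Maxwell evolution of $F_n-F_*$. It has constant norm in $\cV$, and it tends to zero weakly in $\cV$ and in $C^1$. Start from $u_n$ and use on $[0,T]$ the field $F_*+G_n$ plus the chosen pulses.

Let $n\to\infty$ with $\ell$ fixed. By Lemma \ref{transport}, the distribution converges weakly to $\theta$, the moments converge, and so does $K(t)-K(0)=\int_0^t\!\int j\cdot E$. We take $n=n(\ell)\to\infty$ so fast that all the resulting errors are $o(1)$. Then \eqref{kin} holds for this solution too. By \eqref{staticeq} its source is
\begin{align*}
J&=(S-1)j+S(j_*-j)+\sum_k\partial_t\nabla\phi_{y_k},\\
\varrho&=(S-1)\rho+S(\rho(0)-\rho)-\sum_k\Delta\phi_{y_k}.
\end{align*}
By \eqref{pulsesize} and \eqref{choice} this is $(S-1)(\rho,j)$ up to a term of size $Cs+o(1)$. By \eqref{Lam} and \eqref{kin} the energy stays below $\cE(u_0)+\delta/2+Cs+o(1)$. At time $T$ we have $\|F_*+G_n(T)\|_\cV^2=\|F_n\|_\cV^2+o(1)$, and hence
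\begin{equation}\label{endenergy}
\cE_\kappa(T)=\Lambda_*-\int\phi_*\big(\rho(T)-\rho(0)\big)\,dx+o(1).
\end{equation}

It remains to restore the regularized Gauss law. Let $\Psi\in H^1_0$ solve $-\Delta\Psi=S(\rho(T)-\rho(0))$. Then $\nabla\cdot E-S\rho=\Delta\Psi$ at time $T$, and $\|\nabla\Psi\|_\cV\le Cs$ for small $\ell$. Continue on $[T,T+s]$ by \eqref{reg}, with $\eta=0$ and $J_0=\nabla\Psi/s$. The end state is regular. The additional source has size at most $Cs^{1/\beta}$, and the energy changes by $O(s)$. So by \eqref{kappa} the whole solution is a link if $s$ and $\ell$ are small.

On the last interval $\frac{d}{dt}(\nabla\Psi,E)_\cV=-(\nabla\Psi,Sj+J_0)_\cV=O(s)$. By \eqref{regenergy}, $\cE_\kappa$ therefore changes there by
$$-(\nabla\Psi,E(T))_\cV+O(s^2)=\int\phi_*\big(\rho(T)-\rho(0)\big)\,dx+O(s^2)+o(1).$$
This cancels the integral in \eqref{endenergy}.

\emph{Step 6. Conclusion.} Let $\ell\to0$ along a subsequence. The fields on the last interval converge, so by Lemma \ref{transport}(ii) this interval does not change the $L^2$ norm of the weak limit. By \eqref{loss} and \eqref{choice} we obtain $(u,\Lambda)\in\overline{\mathcal R}$ with
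$$\Lambda\le\Lambda_*+Cs^2,\qquad\|f\|_2^2\le\|f_*\|_2^2-cs+Cs^2 .$$
For small $s$ this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relax}]
By Lemmas \ref{static} and \ref{iso}, $f_*(t)$ is isotropic for all $t\ge1$. As in \eqref{canon}, the transport terms are then odd in $\tilde v$, while $\partial_tf_*$ is even. So $f_*$ is a steady solution of \eqref{V}. It satisfies \eqref{staticeq} and \eqref{Lam}, and it is a weak limit of end states of $2\delta$-disturbed solutions starting at $u_\kappa$.

Now let $\delta\to0$, so that $\kappa\to0$. A subsequence of the states $u_*$ converges weakly to an isotropic state $u_\infty$ with $\cE(u_\infty)\le\cE(u_0)$. By Lemma \ref{transport}(iii) it is a steady weak solution without sources. A diagonal argument gives the solutions $u_n$. In the axisymmetric case Lemma \ref{closed} gives $u_\infty\prec u_0$.
\end{proof}

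\begin{proof}[Proof of Corollary \ref{threeD}]
Apply Theorem \ref{relax} to $u^0$ in the general case. Since $f_\infty$ is isotropic, $u_\infty\ne u^0$, and $\dist(\cdot,u^0)$ is weakly lower semicontinuous. Also $j_\infty=0$, so $B_\infty$ is a harmonic field tangent to $\partial\Omega$. Such a field vanishes if $\Omega$ meets the axis, and is a multiple of $e_\varphi/r$ otherwise. The multiple is $I^0$, because $S$ and Faraday's law preserve the toroidal flux.
\end{proof}

\section{Nonlinear Instability}

We first find nearby states of lower energy, and then show that they cannot relax to anything near $u^0$.

\begin{lemma}\label{descent}
If $\cL^\flat\ngeq0$, there are states $u_s\in\cK$ with $\cE(u_s)<\cE(u^0)$ and $\dist(u_s,u^0)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
Consider the vector fields
$$X=\{\cdot,\psi_1\}+\nabla^\perp_{\tilde v}\psi_2\cdot\nabla_{\tilde v},\qquad\psi_i\in C_c^\infty\ \text{in the variables }(\tilde x,\tilde v,p).$$
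They are divergence free and preserve $p$. A function $k$ is orthogonal in $\cH$ to all the functions $Xe$ exactly when $\{mk,e\}=0$ and $mk$ is isotropic. So the functions $Xe$ are dense in $\ker\cP^\flat$. By Lemma \ref{minQ} there are $X^\pm$ and $b$, with $be_\varphi\in C_c^\infty(\Omega)$, such that $\cQ(b,Xe)<0$.

Define $u_s$ by $g=f^0\circ\exp(-sX)$, $A=A^0+sb$ and $B_\varphi=B^0_\varphi$, with $E-E^0\in\nabla H^1_0$ given by Gauss's law. Then $u_s\in\cK$, and $h=s\,mXe+o(s)$ uniformly, with support in a fixed compact set. Since $\iint f^0Xe=0$,
$$\mathcal D=\iint f^0\big(e\circ\exp(sX)-e\big)=\frac{s^2}2\|Xe\|_m^2+o(s^2).$$
Now \eqref{energy} gives $\cE(u_s)-\cE(u^0)=\frac{s^2}2\cQ(b,Xe)+o(s^2)$.
\end{proof}

\begin{proposition}\label{isolated}
Assume (N). There is $\varepsilon_0>0$ such that every global isotropic weak solution without sources that lies in $\cK$ and has energy less than $\cE(u^0)$ at all times satisfies $\sup_t\|A(t)-A^0\|_4>\varepsilon_0$.
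\end{proposition}

\begin{proof}
Otherwise there are such solutions $u_n$ with $\sup_t\|a_n(t)\|_4\to0$. After a shift in time, $\alpha_n=\|a_n(0)\|_4$ is at least half of this supremum. Then \eqref{apriori} holds at all times with $\alpha$ replaced by $2\alpha_n$. Lemma \ref{blow}, applied to $u_n(0)$, gives $(a,k)$ with $a\ne0$, $\cP^\sharp k=0$ and $\cQ(a,k)\le0$. Since $\cQ(a,0)>0$, we have $k\ne0$.

By Section 2 the functions $g_n$ do not depend on time, and they are isotropic. Hence so is $mk$. Let $\bar a_n$ and $\bar E_n$ be weak limits of the time means of $a_n$ and $E_n-E^0$ over $[0,T]$, along a sequence $T\to\infty$. Since $B_n$ is bounded, Faraday's law gives $\bar E_n=-\nabla\phi_n$ with $\phi_n\in H^1_0$. By Gauss's law, $\phi_n/\alpha_n\wto\phi_k$. We may assume that $\bar a_n/\alpha_n\wto\bar a$ in $\cX$.

In \eqref{canon} we have $\Gamma=\la v\ra\mp a_n\hat v_\varphi+R_n$, where now $v_\varphi=p/r\mp A^0$. On compact sets $|\nabla R_n|\le C(|a_n||\nabla a_n|+a_n^2)$. Test \eqref{canon} with $\psi\in C_c^\infty$ and take the time mean:
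$$\iint h_n\{\psi,e\}\pm\iint g_n\{\psi,\phi_n-\hat v_\varphi\bar a_n\}=O(\alpha_n^2).$$
Divide by $\alpha_n$ and let $n\to\infty$. We use that $g_n\to f^0$ in $L^2$, and that $\iint f^0\{\psi,H\}=\iint mH\{\psi,e\}$ for $H\in H^1_{loc}$. The result is $\iint mG\{\psi,e\}=0$, where $G$ is given by \eqref{G} at the point $(\bar a,k)$. Since $mG$ is also isotropic, $G$ lies in the range of $\cP^\flat$.

Next we use Amp\`ere's law. The toroidal velocity at momentum $v\mp a_ne_\varphi$ is $\hat v_\varphi\mp\sigma a_n+O(|a_n|^{3/2})$. The error contributes $O(\alpha_n^{3/2})$ to the current in $L^1$, by the $L^6$ bound on $a_n$ and the $L^{4/3}$ bound on the density. Test Amp\`ere's law with $be_\varphi\in C_c^\infty(\Omega)$, take the time mean, divide by $\alpha_n$, and use \eqref{apriori}. In the limit,
$$(\bar a,b)_\cX=\sum_\pm\iint\big(\pm mk\hat v_\varphi-\sigma f^0\bar a\big)b .$$
This says that $\bar a$ minimizes the convex function $\cQ(\cdot,k)$. Therefore $\cQ(\bar a,k)\le\cQ(a,k)\le0$.

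We have shown that $(\bar a,k)$ is a nonzero element of $\cX\times\ker\cP^\sharp$ that is $\cQ$-orthogonal to $\cX\times\ker\cP^\flat$. Let $n_-$ be the number of negative eigenvalues of $\cL^\flat$. By Lemma \ref{minQ}, $\cX\times\ker\cP^\flat$ has a subspace of dimension $n_-$ on which $\cQ$ is negative definite. By orthogonality, $(\bar a,k)$ does not lie in it. Adjoining $(\bar a,k)$ gives a subspace of $\cX\times\ker\cP^\sharp$ of dimension $n_-+1$ on which $\cQ\le0$.

The projection of this subspace to $\cX$ is injective, because $\cQ(0,k')>0$ for $k'\ne0$. By Lemma \ref{minQ}, $\cL^\sharp$ has at least $n_-+1$ nonpositive eigenvalues. This contradicts (N).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By (N) we have $\cL^\flat\ngeq0$. Let $u_s$ be given by Lemma \ref{descent}, and $\varepsilon_0$ by Proposition \ref{isolated}.

For (ii), apply the axisymmetric case of Theorem \ref{relax} to $u_s$, where $\dist(u_s,u^0)\le\delta/2$. The steady state $u_\infty$ lies in $\cK$ and has energy less than $\cE(u^0)$. Hence $\|A_\infty-A^0\|_4>\varepsilon_0$. Since $A_n(T_n)\to A_\infty$ in $L^4$, the solution $u_n$ has the required properties for large $n$.

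For (iii), suppose that a global admissible undisturbed solution starting at $u_s$ has $\|A(t)-A^0\|_4\le\varepsilon_0$ for all $t$. By Lemma \ref{transport}(iii), a sequence of its translates $u(\cdot+t_n)$ with $t_n\to\infty$ converges, weakly at each time, to a weak solution. The limit is isotropic, because $\int_0^\infty\|f-f^{\rm iso}\|_2^2\,dt<\infty$. So it solves the system with $\nu=0$. It lies in $\cK$, has energy at most $\cE(u_s)$, and satisfies the same bound on $A$. This contradicts Proposition \ref{isolated}.
\end{proof}

\section{Example: A Gap between the Two Criteria}

In this section we prove Theorem \ref{gap}. Take $\mu^+=\mu^-=K\mu$ with $K>0$ and $\mu(e,p)=\mu_1(e)\mu_2(p)$. Here $\mu_1$ is smooth, with $\mu_1'<0$ for $e<\sqrt2$ and $\mu_1=0$ for $e\ge\sqrt2$. The function $\mu_2\ge0$ is smooth, even and constant for $|p|\ge2$. It vanishes on $[0,1/2]$, and $\mu_2'>0$ on $(1/2,1]$.

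This is an equilibrium with $E^0=B^0=0$. On the set where $\mu>0$ we have $r\ge l:=|p|/|v|>1/2$. The level sets of $(e,p)$ are connected, because they lie over the convex sets $\{r\ge l\}$ of the cross-section. So $\cL^\flat=\cL^\sharp$.

The projections commute with $v_\varphi\mapsto-v_\varphi$. Hence the minimum in \eqref{L} is attained at $\phi=0$. With $m=-\mu_e$, formula \eqref{sigma} gives
\begin{equation}\label{LK}
\la\cL^\star_Ka,a\ra=\|a\|_\cX^2-K\int Ua^2\,dx+2K\|\cP^\star(\hat v_\varphi a)\|_m^2,
\end{equation}
where $U(r)=2\int p\mu_p\la v\ra^{-1}dv$. This function vanishes for $r\le1/2$ and is positive for $1/2<r<1$.

If $a$ is odd in $z$ and supported in $\{r>1/2\}$, then $\cP^\sharp(\hat v_\varphi a)=0$. So $\cL^\sharp_K\ngeq0$ for large $K$. The values of $K$ for which $\cL^\sharp_K$ has a kernel form a discrete set. Let $K_1$ be the smallest positive one. Then $\cL^\sharp_{K_1}\ge0$, and $\cL^\sharp_K\ngeq0$ for $K>K_1$.

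\begin{lemma}
We have $\cL^0_{K_1}>0$.
\end{lemma}

\begin{proof}
Suppose that $\la\cL^0_{K_1}a,a\ra=0$. By \eqref{LK},
\begin{equation}\label{same}
\cL^\sharp_{K_1}a=0,\qquad\cP^0(\hat v_\varphi a)=\cP^\sharp(\hat v_\varphi a).
\end{equation}
Elliptic regularity gives $ae_\varphi\in H^2\subset L^\infty$. Since $\cP^\sharp$ is a conditional expectation, it preserves boundedness, and so $ae_\varphi\in C^1(\overline\Omega)$. Put $\omega=a/r$, so that $\hat v_\varphi a=p\,\omega/\la v\ra$.

Orbits with $l>1/2$ are billiard orbits of the unit ball. Each lies in a plane through the origin and consists of chords at a fixed distance $c\in(l,1)$ from the origin. The inclination $i$ of the plane to the equator satisfies $\cos i=l/c$. For almost every $c$ the chords are equidistributed in angle. By the ergodic theorem $\cP^0\omega$ is then the mean $\mathcal M(c,i)$ of $\omega$ over all such chords of the plane. The function $\mathcal M$ is continuous.

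By \eqref{same}, $\mathcal M(c,\arccos(l/c))$ does not depend on $c$. It tends to $0$ as $c\to1$, because $\omega=0$ on the sphere. Thus $\mathcal M(c,i)=0$ whenever $c\cos i>1/2$, and both projections in \eqref{same} vanish. Consequently
\begin{equation}\label{local}
(-\Delta-K_1U)(ae_\varphi)=0\quad\text{in }\Omega .
\end{equation}

Let $N(z)$ be the normal derivative of $\omega$ on the belt $\{|x|=1,\ r>1/2\}$. Divide $\mathcal M(c,i)=0$ by $1-c$ and let $c\to1$. We obtain
$$\int_0^{2\pi}N(\sin i\,\sin t)\,dt=0\qquad\text{whenever }\cos i>1/2 .$$
This is an Abel equation for the even part of $N$, so $N$ is odd.

Let $\Omega'$ be the mirror image of $\Omega$ in the plane $z=0$. The function $a(r,z)+a(r,-z)$ solves \eqref{local} in the convex set $\Omega\cap\Omega'$ and has zero Cauchy data on the belt. By unique continuation it vanishes. Hence $a=0$ on $\Omega\cap\partial\Omega'$, and therefore on the boundary of $\Omega\setminus\overline{\Omega'}$.

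This open set is not empty, since $\Omega\neq\Omega'$, and it lies in $\{r\le1/2\}$, where $U=0$. So $ae_\varphi$ is harmonic there, and it vanishes by the maximum principle. Unique continuation for \eqref{local} gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
For $K$ slightly larger than $K_1$ we have $\cL^0_K>0$, $\cL^\sharp_K\ngeq0$ and $\ker\cL^\sharp_K=\{0\}$. Now replace $\mu$ by $\mu+\epsilon\exp(-e)$, which makes $\mu_e<0$ everywhere. The projections are conditional expectations that do not depend on the weight. So the forms \eqref{LK} change by $O(\epsilon)\|a\|_2^2$, and the three properties persist for small $\epsilon$. We still have $\cL^\flat=\cL^\sharp$, so (N) holds.
\end{proof}

\section{Appendix A}

We collect the standard facts about the Vlasov equation that were used above; compare \cite{DL,G1} and \cite[Appendix C]{Z}.

\begin{lemma}\label{transport}
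(i) Let $F\in C([0,T];C^1(\overline\Omega))$. The specular particle flow is defined almost everywhere and preserves measure. It transports any bounded $f\geq0$ of finite kinetic energy $K$ to a weak solution of \eqref{V}, and $K(t)-K(0)=\int_0^t\!\int j\cdot E$. If $F$ is axisymmetric and satisfies \eqref{M2} and \eqref{BC}, the Casimirs are conserved.

(ii) Let $F_n\to F$ in $C([0,T];C^1)$ and $f_n(0)\wto f(0)$, with $\|f_n(0)\|_\infty$ and $K_n(0)$ bounded. Then $f_n(t)\wto f(t)$ for every $t$, and $(\rho_n,j_n)\to(\rho,j)$ in $L^\beta((0,T)\times\Omega)$.

(iii) Consider all weak solutions of \eqref{V} on $[0,T]$ for which $\|f\|_\infty$, $\cE$ and $\nu$ are bounded by a given constant. Their moments $(\rho,j)$ are precompact in $L^\beta((0,T)\times\Omega)$. The averages $\int f\psi\,dv$, for any fixed test function $\psi$, are precompact in $L^2((0,T)\times\Omega)$. In particular weak limits of such solutions are again solutions.
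\end{lemma}

\begin{proof}
Momenta change by a bounded amount on $[0,T]$. The flow preserves volume between reflections, and reflection preserves the flux measure $|\hat v\cdot n|\,dS\,dv\,dt$. By Sard's theorem the trajectories with a grazing contact form a null set. The number of reflections, integrated over $\{|v|\le R\}$, is at most the flux of a bounded set, so it is finite.

Thus almost every trajectory has finitely many reflections, all of them transversal. In the axisymmetric case $r(v_\varphi\pm A)$ is constant along it. This gives (i).

Such a trajectory depends continuously on the field. So test functions composed with the flows converge in $L^1$, which gives the weak convergence in (ii).

The velocity averaging lemma of \cite{DL} says that $\int f\psi\,dv$ is bounded in $H^{1/4}_{loc}$ if $f$ is bounded in $L^2$ and $\partial_tf+\hat v\cdot\nabla_xf=g_0+\nabla_v\cdot g_1$ with $g_0,g_1$ bounded in $L^2_{loc}$. The averages are also bounded in $L^\infty$. The contribution of $\{|v|>R\}$ to the moments is $O(1/R)$ in $L^1$ and bounded in $L^{4/3}$. This proves (iii), and with it the rest of (ii).
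\end{proof}

\section{Appendix B}

Let $S=e^{\kappa\Delta}$ be the heat semigroup with the following boundary conditions:
\begin{itemize}
\item the Dirichlet condition for scalars;
\item $E\times n=0$ and $\nabla\cdot E=0$ for electric fields and currents;
\item $B\cdot n=0$ and $(\nabla\times B)\times n=0$ for magnetic fields.
\end{itemize}
These are the relative boundary conditions for the Hodge Laplacian. Hence $S$ commutes with the free Maxwell group and with rotations about the axis. Also $S\nabla\phi=\nabla S\phi$ for $\phi\in H^1_0$, and by duality $\nabla\cdot Sj=S\nabla\cdot j$. The kernel of $S$ is smooth on $\overline\Omega\times\overline\Omega$ and obeys Gaussian bounds \cite{Gr}. So $S\to1$ strongly on $L^q$ for $1<q<\infty$ as $\kappa\to0$.

Let $\cV$ be the image under $S^{1/2}$ of the $L^2$ fields $(E,B)$ with $\nabla\cdot B=0$ and $B\cdot n=0$. We give it the norm $\|F\|_\cV=\|S^{-1/2}F\|_2\ge\|F\|_2$, and use the same notation for electric fields alone. The space $\cV$ embeds compactly in every $C^k(\overline\Omega)$, and the free Maxwell group is unitary on it. The map $S:L^1\to\cV$ is compact, and $(Sj,E)_\cV=\int j\cdot E$. Put $\cE_\kappa=K+\frac12\|F\|_\cV^2$.

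Given $T>0$, a time-independent $J_0\in\cV$, and $\eta\ge0$ with $4\eta T\le1$, we couple \eqref{V} and \eqref{M2} on $[0,T]$ with
\begin{equation}\label{reg}
\partial_tE=\nabla\times B-Sj-J_0-\eta(E-\bar E),\qquad\bar E=\frac1T\int_0^TE\,dt .
\end{equation}

\begin{lemma}
For every initial state with $F(0)\in\cV$, this system has a solution with $F\in C([0,T];\cV)$ in which $f$ is transported by $F$. The field is bounded in $\cV$, and Lipschitz in time with values in $C^1$. Both bounds depend only on $\kappa$, $T$, $\|J_0\|_\cV$, $\|F(0)\|_\cV$ and $\|f(0)\|_1$. Moreover
\begin{align}
\frac{d}{dt}\cE_\kappa&=-\big(J_0+\eta(E-\bar E),E\big)_\cV,\label{regenergy}\\
\partial_t(\nabla\cdot E-S\rho)&=-\nabla\cdot\big(J_0+\eta(E-\bar E)\big).\notag
\end{align}
Axisymmetric data have an axisymmetric solution.
\end{lemma}

\begin{proof}
Given a field in $C([0,T];C^1)$, transport $f(0)$ by it and compute $j$. Then $\|Sj(t)\|_\cV\le C\|f(0)\|_1$, whatever the field is. Solve the linear equations \eqref{M2} and \eqref{reg} by Duhamel's formula and a Neumann series in $\eta$. The new field obeys the stated bounds, so it lies in a fixed compact convex subset of $C([0,T];C^1)$. The map is continuous by Lemma \ref{transport}(ii), and Schauder's theorem gives a fixed point. The two identities follow from Lemma \ref{transport}(i) and the conservation of charge.
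\end{proof}

\begin{proposition}\label{exist}
For every $\nu\ge0$, each axisymmetric state $u_0$ with $\nabla\cdot E_0=\rho_0$ is the initial value of a global admissible undisturbed solution.
\end{proposition}

\begin{proof}
Solve \eqref{reg} with $\eta=0$, $J_0=0$ and data $(f_0,SF_0)$ on successive unit intervals. If $\nu>0$, replace the transport of $f$ by the Duhamel series for the scattering term. This series is an average of measure-preserving transports that conserve $p$. So the preceding construction is unchanged, the Casimirs do not increase, and those with $c=0$ are conserved.

The solutions satisfy $\cE\le\cE_\kappa\le\cE(u_0)$ and $2\nu\int_0^\infty\|f-f^{\rm iso}\|_2^2\,dt\le\|f_0\|_2^2$. Let $\kappa\to0$ and apply Lemmas \ref{transport}(iii) and \ref{closed}.
\end{proof}

\end{document}
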